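# The quantum Liouville–BGK equation in the energy space: existence and exponential relaxation in every dimension, uniqueness up to dimension three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Setting

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$, with normalized Lebesgue measure, and fix $\beta,\tau>0$. Put
$$H=-\beta\Delta,\quad e_k=e^{ik\cdot x},\quad E_k=\beta|k|^2,\quad z=\sum_{j\in\mathbb Z}e^{-\beta j^2}>1,\quad \gamma=z^{-d}e^{-H},\quad \gamma_k=z^{-d}e^{-E_k}.$$
The free flow $U_t\sigma=e^{-itH}\sigma e^{itH}$ has period $T=2\pi/\beta$.

A *state* is an operator $\sigma\ge0$ on $L^2(\mathbb T)$ with $\operatorname{Tr}\sigma=1$ and finite energy $\operatorname{Tr}H\sigma$. Its density is $n_\sigma(x)=\sigma(x,x)$. Its free energy, up to a constant, is the relative entropy
$$S(\sigma):=S(\sigma|\gamma)=\operatorname{Tr}H\sigma+\operatorname{Tr}\sigma\log\sigma+d\log z .$$

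A probability density $n$ is *admissible* if $I(n):=\beta\int|\nabla\sqrt n|^2<\infty$. The *quantum Maxwellian* $M[n]$ is the unique minimizer of $S$ among states of density $n$. The quantum Liouville–BGK equation of Degond and Ringhofer [DR] is
$$\partial_t\rho=-i[H,\rho]+\tau^{-1}(M[n_\rho]-\rho).$$
The equation is homogeneous of degree one, so normalizing the mass loses no generality.

A *solution* is a curve of states, continuous for the energy norm $\|(1+H)^{1/2}\,\cdot\,(1+H)^{1/2}\|_{\rm tr}$, that satisfies
$$\rho(t)=e^{-t/\tau}U_t\rho_0+\frac1\tau\int_0^te^{-(t-s)/\tau}U_{t-s}M[n_{\rho(s)}]\,ds. \tag{1}$$

### Previous results

To my knowledge, the best results on (1) are those of Méhats and Pinaud [MP17]. They treat $d=1$, with $\beta=4\pi^2$ in our units, and prove the following.

* A global classical solution exists if $\operatorname{Tr}H\rho_0H<\infty$ and $\rho_0$ is a small perturbation of a function of $H$. Uniqueness is left open.
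* If in addition $S(\rho_0)$ is small, then $\rho(t)\to\gamma$ in trace norm. No rate is obtained.
* If $n>0$ and $\Delta n\in W^{k,r}$, then $M[n]=e^{-(H+A)}$ with $A\in W^{k,r}$.

The minimizer $M[n]$ was constructed in [MP10, MP11]. On $\mathbb R^d$, Duboscq and Pinaud [DP] characterized it through a self-consistent quadratic form. They note that it is unclear how regularity of $n$ improves the self-consistent terms in $A$. The representability theorem of [SPRLG] is one-dimensional, as are the results of [P, MR] on the related drift-diffusion model.

### New results

**Theorem A (existence and relaxation).** Let $d\ge1$. For every state $\rho_0$, equation (1) has a global solution. There is $\lambda=\lambda(d,\beta,\tau)>0$ such that, for every $R$, every solution with $S(\rho_0)\le R$ satisfies
$$S(\rho(t))\le C_R\,e^{-\lambda t}S(\rho_0)\qquad(t\ge0).$$
Moreover, $\rho(t)\to\gamma$ exponentially fast in the energy norm.

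No smallness, extra regularity or positivity of the density is assumed, and the rate does not depend on the datum.

**Theorem B (uniqueness).** Let $d\le3$. The solution is unique under either of the following conditions:

* (a) $n_{U_t\rho_0}\ge c>0$ for all $t$;
* (b) $n_{\rho_0}>0$ everywhere, and either $d=1$ or $\operatorname{Tr}H\rho_0H<\infty$.

Condition (a) holds for $(1-\varepsilon)\sigma+\varepsilon\gamma$, with $\sigma$ any state, so it holds on a dense set of states. The data of [MP17] satisfy (b), so Theorem B settles the uniqueness question raised there.

**Theorem C (regularity of the chemical potential).** Let $d\ge1$, $j\in\{0,1,\dots\}$ and $0<\alpha<1$. If $n\in C^{j+2,\alpha}(\mathbb T)$ is a strictly positive probability density, then $M[n]=e^{-(H+A)}$ for a unique real $A\in C^{j,\alpha}(\mathbb T)$.

The rate $\lambda$ comes from a compactness argument and is not explicit. I do not prove uniqueness for $d\ge4$, or for data satisfying neither (a) nor (b).

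Sections 2–5 prove Theorem A, Section 6 proves Theorem C, and Section 7 proves Theorem B. Constants may always depend on $d,\beta,\tau$.

## 2. Preliminaries

### Standard facts

For the entropy facts below, see [OP, W]. Relative entropy is jointly convex, lower semicontinuous, and decreases under channels. If $(s_i,u_i)$ and $(r_j,v_j)$ are complete systems of eigenpairs of $\sigma$ and $\rho$, then
$$S(\sigma|\rho)=\sum_{i,j}J(s_i,r_j)|\langle u_i,v_j\rangle|^2,\qquad J(a,b)=a\log\frac ab-a+b. \tag{2}$$
With $x=\log(a/b)$ we have $J(a,b)=a(x-1+e^{-x})$, and elementary calculus gives
$$J(a,b)\ge\max\Big\{(\sqrt a-\sqrt b)^2,\ a(x-1),\ \frac{ax^2}{2+|x|}\Big\}. \tag{3}$$
We use Pinsker's inequality $\|\sigma-\rho\|_{\rm tr}^2\le2S(\sigma|\rho)$ and the Powers–Størmer inequality $\|\sqrt\sigma-\sqrt\rho\|_{\rm HS}^2\le\|\sigma-\rho\|_{\rm tr}$.

The Gibbs variational principle states that
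$$-\operatorname{Tr}\sigma\log\sigma\le\operatorname{Tr}B\sigma+\log\operatorname{Tr}e^{-B},$$
with equality only if $\sigma$ is proportional to $e^{-B}$. Taking $B=H/2$ shows that bounds on $S$ and bounds on the energy are equivalent. Sublevel sets of the energy are compact in trace norm, and $\operatorname{Tr}\sigma\log\sigma$ is continuous on them.

A Hilbert-space-valued function $\psi=(\psi_a)_a$ *purifies* $\sigma$ if $\sigma=\sum_a|\psi_a\rangle\langle\psi_a|$. In that case
$$n_\sigma=|\psi|^2,\qquad \operatorname{Tr}H\sigma=\beta\int|\nabla\psi|^2\ge I(n_\sigma),$$
and $e^{-itH}\psi$ purifies $U_t\sigma$. We identify a Hilbert–Schmidt operator $B$ isometrically with the function $(Be_l)_l\in L^2(\mathbb T;\ell^2)$. Thus $\sqrt\sigma$ purifies $\sigma$.

### The minimization problem

The trial state $|\sqrt n\rangle\langle\sqrt n|$ and compactness show that a minimizer $M[n]$ exists, with
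$$\Phi(n):=S(M[n])\le I(n)+d\log z.$$
The function $\Phi$, extended by $+\infty$, is convex and, by compactness, lower semicontinuous on $L^1$. Define
$$D(\sigma)=S(\sigma)-\Phi(n_\sigma)\ge0 .$$

Let $M$ be a minimizer for the density $n_\sigma$, and let $\mu=(\sigma+M)/2$. Then
$$D(\sigma)\ge S(\sigma)+S(M)-2S(\mu)=S(\sigma|\mu)+S(M|\mu).$$
By Pinsker's inequality,
$$\|\sigma-M[n_\sigma]\|_{\rm tr}^2\le4D(\sigma). \tag{4}$$
In particular the minimizer is unique. Since complex conjugation preserves $S$ and the density, $M[n]$ has a real kernel.

### Gibbs states

A *Gibbs state* is a state $G=e^{-K}$, where $K=H+A$ and $A$ is real and Hölder continuous. We write $0\le\mu_0<\mu_1\le\cdots$ for the eigenvalues of $K$, set $p_i=e^{-\mu_i}$, and choose real orthonormal eigenfunctions $\phi_i$ with $\phi_0>0$. Their $C^2$ norms grow polynomially in $\mu_i$, which justifies termwise differentiation of the series below.

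Since $S(\sigma|G)=S(\sigma)+\int An_\sigma-d\log z$, the state $M[n']$ minimizes $S(\cdot|G)$ at any fixed density $n'$. In particular $G=M[n_G]$.

Writing $n=n_G$, set
$$d\nu=n\,dx,\quad \mathsf s=\frac1n\sum_i\mu_ip_i\phi_i^2\ge0,\quad \mathcal Q(h)=\beta\int|\nabla h|^2d\nu,\quad \operatorname{Ent}f=\int f\log f\,d\nu.$$

**Lemma 1.** If $h\in H^1$ is real and $\int h^2d\nu=1$, then
$$\int\mathsf s\,h^2d\nu+\operatorname{Tr}(hGh)\log(hGh)\le\operatorname{Ent}h^2, \tag{5}$$
$$S(M[h^2n]\,|\,G)\le\mathcal Q(h)+\operatorname{Ent}h^2. \tag{6}$$
In particular, taking $G=\gamma$, every admissible $n$ satisfies
$$\Phi(n)\le I(n)+\int n\log n. \tag{7}$$

*Proof.* The operator $Y=G^{1/2}h^2G^{1/2}$ has the same nonzero spectrum as $hGh$, and $\operatorname{Tr}KY=\int\mathsf s\,h^2d\nu$. So the left side of (5) is $S(Y|G)$. The map $f\mapsto G^{1/2}fG^{1/2}$ is a channel from $L^1(\nu)$ to the trace class, and it sends $1$ to $G$. Monotonicity of relative entropy gives (5).

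Summing the identities $\langle h\phi_i,Kh\phi_i\rangle=\int(\mu_ih^2+\beta|\nabla h|^2)\phi_i^2$ with weights $p_i$ gives
$$\operatorname{Tr}K\,hGh=\int\mathsf s\,h^2d\nu+\mathcal Q(h).$$
Hence $S(hGh|G)\le\mathcal Q(h)+\operatorname{Ent}h^2$. Since $hGh$ has density $h^2n$, (6) follows. ∎

The next lemma uses penalization, as in [MP10].

**Lemma 2.** Every $M[n]$ is a trace-norm limit of Gibbs states $G_j$ with $S(G_j)\le\Phi(n)$.

*Proof.* Let $P(\sigma)=\sum_ke^{-|k|^2}|\hat n_\sigma(k)-\hat n(k)|^2$, and let $G_j$ minimize $S+jP$ over all states. Then $S(G_j)+jP(G_j)\le\Phi(n)$. By compactness and uniqueness of the minimizer, $G_j\to M[n]$.

Compare $G_j$ with $G_j+t(\sigma-G_j)$, use the convexity of $S$, and let $t\downarrow0$. This shows that $G_j$ minimizes $S(\sigma)+\int A_jn_\sigma$, where the smooth real function $A_j$ represents the derivative of $jP$ at $G_j$. By the Gibbs principle, $G_j$ is a Gibbs state. ∎

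## 3. Existence

**Lemma 3.** If $n_j\to n$ in $L^1$ and $\sup_jI(n_j)<\infty$, then $M[n_j]\to M[n]$ in trace norm.

*Proof.* Regard $\ell^2$ as a real Hilbert space. For $y\ne0$ let $\Pi_y$ be the orthogonal projection onto $y^\perp$, and put $\Pi_0=0$. If $\psi$ purifies $\sigma$, then
$$X(\sigma):=\operatorname{Tr}H\sigma-I(n_\sigma)=\beta\int|\Pi_\psi\nabla\psi|^2 .$$
At fixed density, minimizing $S$ is the same as minimizing $\tilde S(\sigma)=X(\sigma)+\operatorname{Tr}\sigma\log\sigma$.

The states $M_j=M[n_j]$ have bounded energy. It suffices to show that any subsequential limit $\sigma_*$, which has density $n$, equals $M[n]$.

*Lower bound.* Along a subsequence, $\psi_j=\sqrt{M_j}$ converges to $\psi_*=\sqrt{\sigma_*}$ in $L^2$, almost everywhere, and weakly in $H^1$. Therefore $1_{\{\psi_*\ne0\}}\Pi_{\psi_j}\nabla\psi_j\rightharpoonup\Pi_{\psi_*}\nabla\psi_*$ in $L^2$. It follows that $\tilde S(\sigma_*)\le\liminf\tilde S(M_j)$.

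*Upper bound.* Let $\psi$ purify $M[n]$. Put $u=\sqrt n$, $u_j=\sqrt{n_j}$ and $r_j=u_j/u$, with $r_j=\infty$ where $u=0$. Given $\eta>0$, choose $L$ large and a smooth function $\theta$ with
$$\theta=0\text{ on }[0,2],\qquad \theta=\pi/2\text{ on }[L,\infty],\qquad |r\theta'(r)|\le\eta.$$
Set
$$\xi_j=\big(u_j\cos\theta(r_j)\,\psi/u,\ \ u_j\sin\theta(r_j)\big),$$
where the first component is zero on $\{u=0\}$. This is a Lipschitz, 1-homogeneous function of $(u_j,\psi)$, of class $C^1$ away from the origin. So $\xi_j\in H^1$, and it purifies a state $\sigma_j$ of density $n_j$.

We have $\xi_j\to(\psi,0)$ almost everywhere, hence in $L^2$ because the norms are equal. The chain rule gives
$$\begin{aligned}\beta^{-1}X(\sigma_j)&=\int_{u>0}\Big(r_j^2\cos^2\theta(r_j)\,|\Pi_\psi\nabla\psi|^2+r_j^2\theta'(r_j)^2|\nabla u_j-r_j\nabla u|^2\Big)\\&\le\int_{u>0}r_j^2\cos^2\theta(r_j)\,|\Pi_\psi\nabla\psi|^2+2\eta^2\|\nabla u_j\|_2^2+2\eta^2L^2\int_{u>0,\ r_j>2}|\nabla u|^2 .\end{aligned}$$
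Since $r_j\to1$ almost everywhere on $\{u>0\}$, dominated convergence gives $\limsup X(\sigma_j)\le X(M[n])+C\eta^2$. The $\sigma_j$ have bounded energy and converge to $M[n]$, so their entropies converge.

As $\tilde S(M_j)\le\tilde S(\sigma_j)$, we obtain $\tilde S(\sigma_*)\le\tilde S(M[n])+C\eta^2$. Let $\eta\to0$. ∎

**Proof of existence in Theorem A.** Put $\rho^\varepsilon(t)=\rho_0$ for $t\le0$, and define successively on intervals of length $\varepsilon$
$$\rho^\varepsilon(t)=e^{-t/\tau}U_t\rho_0+\frac1\tau\int_0^te^{-(t-s)/\tau}U_{t-s}M[n_{\rho^\varepsilon(s-\varepsilon)}]\,ds. \tag{8}$$
The set $\{S\le S(\rho_0)\}$ is compact, convex, and invariant under $U_t$ and under $\sigma\mapsto M[n_\sigma]$. Hence $\rho^\varepsilon$ stays in it.

The curves $U_{-t}\rho^\varepsilon(t)$, $t\ge0$, are $2/\tau$-Lipschitz in trace norm. By Arzelà–Ascoli and Lemma 3, a subsequence of $\rho^\varepsilon$ converges locally uniformly to a curve satisfying (1).

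The integrand in (1) is bounded in the energy norm. It is strongly measurable for that norm, being the pointwise limit of its Fourier truncations. So the curve is continuous in the energy norm. ∎

## 4. Consequences of the Strichartz estimates

We use the following theorem of Bourgain, Bourgain–Demeter and Killip–Vişan; see [BD] and [KV, Theorem 1.1]. If $p>2(d+2)/d$ and $\hat f$ is supported in a cube of side $N\ge1$, then
$$\|e^{-itH}f\|_{L^p([0,T]\times\mathbb T)}\lesssim N^{d/2-(d+2)/p}\|f\|_2. \tag{9}$$
The cube may have any centre, by Galilean invariance. By Minkowski's inequality $f$ may be Hilbert-space-valued, and we allow this throughout the section.

Let $P_N$, $N=1,2,4,\dots$, be smooth Littlewood–Paley projections in $x$. Split $f$ into frequency cubes of side $N$. In $P_N|e^{-itH}f|^2$, each cube interacts only with boundedly many others. So (9) gives
$$\big\|P_N|e^{-itH}f|^2\big\|_{L^q([0,T]\times\mathbb T)}\lesssim N^{d-(d+2)/q}\|f\|_2^2\qquad\text{for }q>\tfrac{d+2}d. \tag{10}$$

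**Lemma 4.** Let $a=1/(d+2)$. If $0\le W\le1$ on $[0,T]\times\mathbb T$, then
$$\iint W|e^{-itH}f|^2\lesssim\big(\|W\|_{L^2_{t,x}}\|W\|_{L^2_tH^1_x}\big)^a\|f\|_2^2 .$$

*Proof.* Let $\tilde P_N$ be fattened projections, with $\tilde P_NP_N=P_N$. Interpolation between $L^2$ and $L^\infty$ gives
$$\|\tilde P_NW\|_{L^{d+2}_{t,x}}\lesssim\big(N^{-1}\|W\|_{L^2_{t,x}}\|W\|_{L^2_tH^1_x}\big)^a.$$
Pair this with (10), choosing $q$ so close to $(d+2)/d$ that $d-(d+2)/q<a$. The exponent dual to $q$ is less than $d+2$, so Hölder's inequality applies, and the sum over $N$ converges. ∎

For a function $\mu\ge0$ define
$$\mathfrak m(\mu)=\sup\Big\{\int\mu|F|^2:\ \|F\|_{H^1}\le1\Big\}.$$
This functional is monotone, sublinear and translation invariant. Below, $L^{p,q}$ denotes a Lorentz space.

**Lemma 5.** If $d\le3$, then
$$\big\|\,\|e^{-itH}f\|_\infty^2\big\|_{L^{2,1}(0,T)}\lesssim\|f\|_{H^1}^2,\qquad \big\|\mathfrak m(|e^{-itH}f|^2)\big\|_{L^{2,\infty}(0,T)}\lesssim\|f\|_2^2 .$$

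*Proof.* By adding dummy variables we may assume $d=3$.

By (9) and Bernstein's inequality, $e^{-itH}$ maps $B^{3/2-2/p}_{2,1}$ to $L^p_tL^\infty_x$ for $p>10/3$. Real interpolation [BL] between $p=7/2$ and $p=5$ shows that it maps $H^1=B^1_{2,2}$ to $L^{4,2}_tL^\infty_x$. This is the first bound.

For the second, let $\|f\|_2=1$ and $\mu_t=|e^{-itH}f|^2$. Schur's test for $\mu_t^{1/2}(1-\Delta)^{-1}\mu_t^{1/2}$, with weight $\mu_t^{1/2}$, gives
$$\mathfrak m(\mu_t)\le\|(1-\Delta)^{-1}\mu_t\|_\infty\lesssim\sum_Nm_N(t),\qquad m_N(t)=N^{-2}\|P_N\mu_t\|_\infty .$$
By Bernstein's inequality and (10), we have $m_N\lesssim N$ and $\|m_N\|_{L^q_t}\lesssim N^{1-2/q}$ for $q=9/5$.

For a small constant $c$ and any $y>0$, the terms with $N\le cy$ sum to at most $y/2$. The sum of the remaining terms has $L^q_t$ norm $\lesssim y^{1-2/q}$. Chebyshev's inequality gives $|\{\sum_Nm_N>y\}|\lesssim y^{-2}$. ∎

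## 5. Exponential relaxation

As in the theory of damped linear equations (see for example [HL]), we deduce decay from an observability inequality for the free flow. Write $\langle F\rangle=T^{-1}\int_0^TF(t)\,dt$.

**Proposition 6.** For every $R$ there is $\kappa_R\in(0,1)$ such that
$$\langle D(U_t\sigma)\rangle\ge\kappa_RS(\sigma)\qquad\text{whenever }S(\sigma)\le R .$$

We first record what the relative entropy controls. Put $b_k=(1-\log\gamma_k)^{1/2}$, so that $b_k^2=E_k+1+d\log z$.

**Lemma 7.** Let $\sigma\neq\gamma$ be a state. Put $\varphi=\sqrt\sigma-\sqrt\gamma$, $\varphi_{kl}=\langle e_k,\varphi e_l\rangle$ and $\delta=\|\varphi\|_{\rm HS}$. Then
$$\delta^2\le S(\sigma),\qquad \sum_{k,l}(b_k-b_l)^2|\varphi_{kl}|^2\le4S(\sigma),\qquad \|\varphi\|_{H^1}^2\lesssim S(\sigma)+\delta^2\log(4/\delta).$$

*Proof.* The first bound follows from (2) and (3).

Let $(s_i,u_i)$ be the eigenpairs of $\sigma$, and set
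$$Y=(1-\log\gamma)^{1/2}\sqrt\sigma-(\sigma-\sigma\log\sigma)^{1/2}.$$
For $s_i>0$ and $x=\log(s_i/\gamma_k)$ we have
$$\big(b_k-(1-\log s_i)^{1/2}\big)^2\le\frac{x^2}{2+|x|}.$$
So (2) and (3) give $\|Y\|_{\rm HS}^2\le S(\sigma)$. The matrix entries of $Y-Y^*$ are $(b_k-b_l)\varphi_{kl}$, which proves the second bound.

Finally, $\|\varphi\|_{H^1}^2$ is comparable to
$$\sum_{i,k}b_k^2(\sqrt{s_i}-\sqrt{\gamma_k})^2|\langle e_k,u_i\rangle|^2.$$
Let $B=8\log(4/\delta)\ge8$, and split the sum into three parts.

* The terms with $b_k^2\le B$ contribute at most $B\delta^2$.
* If $b_k^2>B$ and $s_i\ge\sqrt{\gamma_k}$, then $J(s_i,\gamma_k)\ge s_ib_k^2/4$. These terms contribute at most $4S(\sigma)$.
* The other terms contribute at most $\sum_{b_k^2>B}b_k^2\sqrt{\gamma_k}\lesssim e^{-B/4}\le\delta^2$. ∎

We also need an identity for Gibbs states in which the potential does not appear. Let $\Lambda(s,q)=\int_0^1s^\theta q^{1-\theta}d\theta$ be the logarithmic mean. It is continuous on $[0,1]^2$ and vanishes at $s=0$.

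Suppose $G=e^{-K}$ and $Gu=pu$. Then $K(e_ku)=e_k\big((E_k-\log p)u-2i\beta k\cdot\nabla u\big)$. Since $s-q=\Lambda(s,q)(\log s-\log q)$, it follows that
$$(G-pe^{-E_k})(e_ku)=2i\beta\,\Lambda(G,pe^{-E_k})\,(e_k\,k\cdot\nabla u). \tag{11}$$

### Proof of Proposition 6

Suppose the proposition fails. Then there are states $\sigma_j$ with
$$0<\varepsilon_j^2:=S(\sigma_j)\le R,\qquad\langle D(U_t\sigma_j)\rangle=o(\varepsilon_j^2). \tag{12}$$
We do not assume $\varepsilon_j\to0$. By periodicity we may replace $\sigma_j$ by a time translate, so that also $D(\sigma_j)=o(\varepsilon_j^2)$. By (4) and Lemma 2 there are Gibbs states $G_j$ with
$$S(G_j)\le\varepsilon_j^2,\qquad\|G_j-\sigma_j\|_{\rm tr}=o(\varepsilon_j).$$

**Step 1: the constant function is almost an eigenvector.** Let $P$ be the projection onto $e_0^\perp$, and let $v_j=P\sigma_je_0$. Then $P(U_t\sigma_j)e_0=e^{-itH}v_j$. Maxwellians have real kernels, so (4) gives
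$$\|\operatorname{Im}e^{-itH}v_j\|_2^2\le4D(U_t\sigma_j).$$
The time frequencies of $e^{-itH}v_j$ are nonzero and all have the same sign. Hence the left side has time average $\frac12\|v_j\|_2^2$. Therefore
$$\|PG_je_0\|_2=o(\varepsilon_j). \tag{13}$$

**Step 2: $\sigma_j\to\gamma$.** Pass to a subsequence along which $\sigma_j$ and $G_j$ converge in trace norm to a state $\sigma$. By (13), $e_0$ is an eigenvector of $\sigma$.

Let $p$ be the largest eigenvalue of $\sigma$, and let $r$ be its multiplicity. The top $r$ eigenvalues of $G_j$ tend to $p$. By the energy bound, the corresponding eigenfunctions are bounded in $H^1$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to an orthonormal basis of $\ker(\sigma-p)$.

The first of these limits is nonnegative, so it is not orthogonal to $e_0$. Hence $\sigma e_0=pe_0$.

By norm continuity of the functional calculus, (11) passes to the limit. By linearity it then holds for $\sigma$ and every $u\in\ker(\sigma-p)$. Taking $u=e_0$ gives $\sigma e_k=pe^{-E_k}e_k$ for all $k$. Thus $\sigma=\gamma$.

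**Step 3: each off-diagonal entry is $o(\varepsilon_j)$.** Let $(p_j,u_j)$ be the top eigenpair of $G_j$, with $u_j>0$ normalized. By Step 2, $p_j\to\gamma_0$ and $u_j\to e_0$. Projecting the eigenvalue equation gives
$$(p_j-PG_jP)Pu_j=\langle e_0,u_j\rangle PG_je_0.$$
The spectral gap of $\gamma$ and (13) imply $\|Pu_j\|_2=o(\varepsilon_j)$.

For large $j$ and all $k\ne0$ we have $J(p_j,\gamma_k)\ge c|k|^2$. So (2) gives $\|\nabla u_j\|_2=O(\varepsilon_j)$. Together these two bounds show that $\nabla u_j/\varepsilon_j\rightharpoonup0$ in $L^2$.

For fixed $k$, the operators $\Lambda(G_j,p_je^{-E_k})$ converge in norm to the compact operator $\Lambda(\gamma,\gamma_k)$. The right side of (11) is therefore $o(\varepsilon_j)$ in $L^2$. Hence
$$\|(G_j-p_je^{-E_k})e_k\|_2=o(\varepsilon_j),$$
and so $\langle e_l,\sigma_je_k\rangle=o(\varepsilon_j)$ for $l\ne k$.

From now on we drop the index $j$ and use the notation of Lemma 7. We have $\delta\le\varepsilon$, and $\delta\to0$ by Step 2. Since $\sigma-\gamma=\sqrt\gamma\varphi+\varphi\sqrt\gamma+\varphi^2$, we conclude that
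$$\varphi_{kl}=o(\varepsilon)\qquad\text{for each fixed }k\ne l. \tag{14}$$

**Step 4: linearization.** Consider the $\ell^2$-valued functions $g=e^{-itH}\sqrt\gamma$ and $f=e^{-itH}\varphi$. Then $|g|=1$ and $|\nabla g|$ is constant. The density $n=n_{U_t\sigma}$ is
$$n=|g+f|^2=1+2\ell+|f|^2,\qquad\ell=\operatorname{Re}\langle g,f\rangle .$$
Fix a small $\eta>0$ and let $W=\min(|f|,1)^2$.

Where $|f|\le\eta$, we have $|\nabla\sqrt n|\le(|\nabla\ell|+|f||\nabla f|)/(1-\eta)$. Elsewhere we use $|\nabla\sqrt n|\le|\nabla g|+|\nabla f|$. With $c_\eta=(1+\eta)/(1-\eta)^2$, this gives
$$|\nabla\sqrt n|^2\le c_\eta|\nabla\ell|^2+C_\eta W(|f|^2+|\nabla f|^2).$$
Now $\|W\|_{L^2_{t,x}}\lesssim\delta$ and $\|W\|_{L^2_tH^1_x}\le C_R$. By Lemmas 4 and 7, the space-time integral of the last term is
$$O\big(\delta^a\log(4/\delta)\,\varepsilon^2\big)=o(\varepsilon^2).$$

Next, $n\log n-n+1\le8\ell^2+C|f|^{2+2/d}$. Where $|f|\le1$ this follows from $n\log n-n+1\le(n-1)^2$, and elsewhere from $n\le4|f|^2$. By the Gagliardo–Nirenberg inequality and Lemma 7,
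$$\int|f|^{2+2/d}\lesssim\|\varphi\|_{H^1}\delta^{1+2/d}=o(\varepsilon^2).$$
Inserting these bounds in (7) gives
$$\langle\Phi(n)\rangle\le c_\eta\sum_m(E_m+8)\big\langle|\hat\ell(t,m)|^2\big\rangle+o(\varepsilon^2). \tag{15}$$

**Step 5: the linear term.** Since $\varphi$ is self-adjoint,
$$\hat\ell(t,m)=\frac12\sum_l(\sqrt{\gamma_l}+\sqrt{\gamma_{l+m}})\,\varphi_{l+m,l}\,e^{-it\beta(|m|^2+2l\cdot m)} .$$
For fixed $m\ne0$ this is $o(\varepsilon)$ uniformly in $t$, by (14), the bound $|\varphi_{kl}|\le\varepsilon$, and dominated convergence. Since $\int n=1$, we also have $\hat\ell(t,0)=-\delta^2/2=o(\varepsilon)$.

For large $m$, put $w_{kl}=(b_k-b_l)^2+4\eta$. Orthogonality in time and Cauchy–Schwarz give
$$(E_m+8)\big\langle|\hat\ell(t,m)|^2\big\rangle\le\frac{\Gamma_m}4\sum_lw_{l+m,l}|\varphi_{l+m,l}|^2,$$
where
$$\Gamma_m=(E_m+8)\sup_{y\in\mathbb Z}\ \sum_{l\cdot m=y}\frac{(\sqrt{\gamma_l}+\sqrt{\gamma_{l+m}})^2}{w_{l+m,l}} .$$

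We claim that $\limsup_{|m|\to\infty}\Gamma_m\le1/z$. On each hyperplane $l\cdot m=y$, the number $|l+m|^2-|l|^2$ is constant. Using the symmetry $l\mapsto-l-m$, we may assume it is nonnegative.

The terms with $|l|>|m|^{1/2}$ then contribute at most $\eta^{-1}(E_m+8)\sum_{|l|>|m|^{1/2}}\gamma_l$, which tends to zero. For $|l|\le|m|^{1/2}$ we have, uniformly,
$$\gamma_{l+m}/\gamma_l\to0,\qquad (E_m+8)/w_{l+m,l}\to1.$$
Finally, choose a coordinate $i$ with $m_i\ne0$. The hyperplane meets each line in direction $i$ at most once, so $\sum_{l\cdot m=y}\gamma_l\le z^{d-1}/z^d=1/z$. This proves the claim.

By Lemma 7, $\frac14\sum w_{kl}|\varphi_{kl}|^2\le(1+\eta)\varepsilon^2$. So (15) becomes
$$\langle\Phi(n)\rangle\le c_\eta(1+\eta)(z^{-1}+\eta)\,\varepsilon^2+o(\varepsilon^2).$$
Since $z>1$, the coefficient is less than one for small $\eta$. But (12) says that $\langle\Phi(n)\rangle=(1-o(1))\varepsilon^2$, a contradiction. ∎

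### End of the proof of Theorem A

Let $\rho$ be any solution. The function $y(t)=S(\rho(t))$ is continuous, and Jensen's inequality in (1) gives
$$y(t)\le e^{-t/\tau}y(0)+\frac1\tau\int_0^te^{-(t-s)/\tau}\Phi(n_{\rho(s)})\,ds. \tag{16}$$
Since $\Phi(n_\rho)\le S(\rho)$, Gronwall's lemma gives $y(t)\le y(0)$. The equation can be restarted at any time, so $y$ is nonincreasing.

Now apply Jensen's inequality in (1) to $\sigma\mapsto\Phi(n_\sigma)$. Each state $U_{t-s}M[n_{\rho(s)}]$ has $S\le y(0)$, so
$$\Phi(n_{\rho(t)})\le e^{-t/\tau}\Phi(n_{U_t\rho_0})+(1-e^{-t/\tau})y(0)=y(0)-e^{-t/\tau}D(U_t\rho_0).$$
Insert this in (16) and use Proposition 6:
$$y(T)\le\Big(1-\kappa_R\frac T\tau e^{-T/\tau}\Big)y(0).$$
After a number of periods bounded in terms of $R$, we have $y\le1$, and from then on we may use $\kappa_1$. This proves the entropy estimate with $\lambda=\kappa_1\tau^{-1}e^{-T/\tau}$.

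Finally, $\rho-\gamma=\varphi\sqrt\rho+\sqrt\gamma\varphi$ with $\varphi=\sqrt\rho-\sqrt\gamma$. Its energy norm is at most $C_R\|\varphi\|_{H^1}$, which decays exponentially by Lemma 7. ∎

## 6. The chemical potential

The key estimate says that the ground state of $H+A$ is comparable to $\sqrt n$, with constants that do not involve $A$.

For a Gibbs state, put $\omega=\phi_0/\sqrt n$ and $F_i=\phi_i/\phi_0$. Recall the ground state representation
$$\langle\phi_0F,(K-\mu_0)\phi_0F\rangle=\beta\int\phi_0^2|\nabla F|^2. \tag{17}$$
We use the following standard fact [D, §2.4]. If the Dirichlet form $\mathcal Q$ of a weighted Laplacian satisfies $\|F\|_{L^r}^2\le C(\mathcal Q(F)+\|F\|_{L^2}^2)$ in the weighted norms, for some $r>2$, then its heat kernel is bounded by $C't^{-r/(r-2)}$ for $0<t\le1$.

**Proposition 8.** Let $G$ be a Gibbs state such that, for some $r>2$ and all $F\in H^1$,
$$\Big\|F-\int F\,d\nu\Big\|_{L^r(\nu)}^2\le C_0\,\mathcal Q(F). \tag{18}$$
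Then, with $C$ depending only on $r,C_0,\beta$,
$$\mu_0\le C,\qquad C^{-1}\le\omega\le C,\qquad\int|F|^2|\nabla\omega|^2d\nu\le C\Big(\mathcal Q(F)+\int|F|^2d\nu\Big), \tag{19}$$
$$\|F_i\|_\infty\le C(1+\mu_i)^C,\qquad\sum_ie^{-t\mu_i}\le Ct^{-C}\quad(0<t\le1). \tag{20}$$

*Proof.* Let $L=-\beta n^{-1}\operatorname{div}(n\nabla\,\cdot\,)$ on $L^2(\nu)$. By (18), its heat kernel satisfies $q_t\le Ct^{-C}$ for $t\le1$.

Consider the unit vector field $\Omega=(\sqrt{p_i}\,\phi_i/\sqrt n)_i$, and set $\mathsf k=\beta|\nabla\Omega|^2$. We have $n^{-1/2}Kn^{1/2}=L+V$ for some function $V$. Multiply $(L+V)\Omega_i=\mu_i\Omega_i$ by $\Omega_i$ and sum over $i$. Since $\Omega\cdot L\Omega=\mathsf k$, we obtain the representation used in [DP]:
$$n^{-1/2}Kn^{1/2}=L+\mathsf s-\mathsf k\ge0 . \tag{21}$$

*A form bound on $\mathsf s$.* Let $h$ be real with $\int h^2d\nu=1$. Transported to $L^2(\nu)$, the state $hGh$ is purified by $h\Omega$. Its energy with respect to $L$ is
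$$\mathcal Q(h)+\int\mathsf k\,h^2d\nu\le2\mathcal Q(h)+\int\mathsf s\,h^2d\nu,$$
by (21). Combining (5) with the Gibbs principle for $\eta L$ gives, for $0<\eta\le\frac12$,
$$\frac12\int\mathsf s\,h^2d\nu\le\operatorname{Ent}h^2+2\eta\,\mathcal Q(h)+C\log(1/\eta). \tag{22}$$

Taking $h=1$ gives $\mu_0\le\int\mathsf s\,d\nu\le C$. Since $p_0\omega^2\le1$, this gives $\omega\le C$. By (18) and Jensen's inequality, $\operatorname{Ent}h^2\le C(1+\mathcal Q(h))$. So (22) also gives $\mathsf s\le C(1+L)$ as quadratic forms.

*A Kato-type bound on $\mathsf s$.* Fix $x$ and let $e(t)=\operatorname{Ent}q_t(x,\cdot)$. For $t\le1$,
$$0\le e(t)\le C\log(2/t),\qquad e'(t)=-4\mathcal Q\big(\sqrt{q_t(x,\cdot)}\big).$$
Apply (22) with $h=\sqrt{q_t(x,\cdot)}$ and $\eta=t/2$:
$$\tfrac12(e^{-tL}\mathsf s)(x)\le e(t)-\tfrac14te'(t)+C\log(2/t).$$
Integrating by parts in $t$ yields
$$\int_0^1(e^{-tL}\mathsf s)(x)\,dt\le C. \tag{23}$$

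*The lower bound on $\omega$.* By (21), $(L+\mathsf s)\omega=(\mu_0+\mathsf k)\omega\ge0$. As in Moser's proof of the Harnack inequality, set $w=-\log\omega$. Then
$$Lw+\beta|\nabla w|^2\le\mathsf s . \tag{24}$$
Integration gives $\mathcal Q(w)\le C$. By (18), $\|w-\bar w\|_{L^2(\nu)}\le C$, where $\bar w=\int w\,d\nu$.

Since $\int\omega^2d\nu=1$ and $\omega\le C$, the set $\{\omega\ge\frac12\}$ has $\nu$-measure at least $c>0$. Hence $\bar w\le C$. By (23), (24) and $q_1\le C$,
$$w=e^{-L}w+\int_0^1e^{-tL}Lw\,dt\le\bar w+C\|w-\bar w\|_{L^1(\nu)}+C\le C.$$

*The remaining bounds.* Test (24) with $F^2$, for $F$ real, and use Young's inequality:
$$\beta\int F^2|\nabla w|^2d\nu\le2\int\mathsf s\,F^2d\nu+4\mathcal Q(F).$$
With $\omega\le C$ and the form bound on $\mathsf s$, this completes (19).

The weight $\phi_0^2$ is comparable to $n$, so it also satisfies a Sobolev inequality. By (17), its heat kernel bound gives $\sum_ie^{-t\mu_i}F_i(x)^2\le Ct^{-C}$. Taking $t=(1+\mu_i)^{-1}$ gives the first part of (20), and integrating against $\phi_0^2$ gives the second. ∎

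### Proof of Theorem C

Let $\mathcal X=C^{2,\alpha}(\mathbb T;\mathbb R)/\mathbb R$, and represent each class by the function $v$ with $\|e^v\|_2=1$. Set $\phi_0=e^v$ and $A=\beta\Delta\phi_0/\phi_0+\mu_0$, where the constant $\mu_0$ is chosen so that $\operatorname{Tr}e^{-(H+A)}=1$. This defines a Gibbs state $G_v$ with ground state $\phi_0$. Its density is
$$n_v=p_0\,e^{2v}\zeta_v,\qquad\zeta_v=\sum_ie^{-(\mu_i-\mu_0)}F_i^2\ge1,$$
where
$$-\beta\operatorname{div}(e^{2v}\nabla F_i)=(\mu_i-\mu_0)e^{2v}F_i. \tag{25}$$

If $v$ is bounded in $L^\infty$, the heat kernel bound gives (20) with $\mu_i-\mu_0$ in place of $\mu_i$. The De Giorgi–Nash and Schauder estimates [GT, Chapters 6 and 8], applied to (25), then bound Hölder norms of $F_i$ polynomially in $\mu_i-\mu_0$. Summing the series, we obtain:

* (i) a bound on $\|v\|_\infty$ gives a bound on $\log\zeta_v$ in $C^{\alpha'}$, for some $\alpha'\in(0,\alpha]$;
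* (ii) for $j\ge0$ and $0<\alpha'<1$, a bound on $v$ in $C^{j,\alpha'}$ gives a bound on $\log\zeta_v$ in $C^{j+1,\alpha'}$.

Define $\Theta:\mathcal X\to\mathcal X$ by
$$\Theta(v)=\tfrac12\log n_v=v+\tfrac12\log\zeta_v\pmod{\mathbb R}.$$

*The range of $\Theta$ is open.* If $v_j\to v$ in $\mathcal X$, the potentials converge uniformly, so $n_{v_j}\to n_v$ in $L^1$. Together with (ii), this shows that $\Theta-\mathrm{id}$ is continuous and maps bounded sets to relatively compact sets. The map $\Theta$ is injective, because $G_v=M[n_v]$ determines its ground state. Schauder's invariance of domain theorem [GD] says that an injective map of this form on a Banach space has open range.

*The range of $\Theta$ is closed.* Suppose $\Theta(v_j)$ converges. The densities $n_{v_j}$ are then uniformly bounded above and below, so (18) holds uniformly. By Proposition 8, $v_j$ is bounded in $L^\infty$.

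Using $v_j=\Theta(v_j)-\frac12\log\zeta_{v_j}$ together with (i) and (ii), we bound $v_j$ successively in $C^{\alpha'}$, $C^{1,\alpha'}$ and $C^{2,\alpha'}$. Then $\log\zeta_{v_j}$ is bounded in $C^{3,\alpha'}$, so a subsequence of $v_j$ converges in $\mathcal X$.

Thus $\Theta$ is onto, and every positive probability density $n\in C^{2,\alpha}$ is the density of some $G_v=M[n]$. If $n\in C^{j+2,\alpha}$, then (ii) gives $v\in C^{j+2,\alpha}$ by induction, so $A\in C^{j,\alpha}$. The potential is unique because $H+A=-\log M[n]$. ∎

## 7. Uniqueness

In this section $d\le3$, and $\|f\|_*=\|f\|_{H^1}+\|f\|_\infty$.

### A Lipschitz estimate for the Maxwellian

**Proposition 9.** Let $n=r^2$ and $n'=r'^2$ be bounded admissible densities with $r,r'\ge b>0$ and $\|r\|_{H^1},\|r'\|_{H^1}\le B$. Then
$$\big\|\sqrt{M[n]}-\sqrt{M[n']}\big\|_{H^1}^2\le C(b,B)\big(1+\mathfrak m(|\nabla r'|^2)\big)\|r-r'\|_*^2 .$$

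*Proof.* Mollify $r$ and $r'$ and renormalize them in $L^2$. In the limit, this does not increase $\mathfrak m(|\nabla r'|^2)$ or $\|r-r'\|_*$. By Lemma 3 and lower semicontinuity, we may therefore assume that $r,r'$ are smooth. By Theorem C, $M=M[n]$ and $M'=M[n']$ are then Gibbs states. Primes will refer to $M'$.

Put $\vartheta=\|r-r'\|_*$. The left side is bounded in terms of $B$, so we may assume $\vartheta\le b/2$. Then $r$ and $r'$ are comparable.

Condition (18) holds for both densities, with exponent $4$ and a constant depending only on $b,B$. Indeed,
$$\Big\|F-\int F\,dx\Big\|_{L^4(\nu)}\le\|n\|_3^{1/4}\Big\|F-\int F\,dx\Big\|_6\lesssim\|\nabla F\|_2\lesssim\mathcal Q(F)^{1/2},$$
and subtracting the $\nu$-mean instead costs at most a factor two. By Proposition 8, the functions $\phi_0,r,r',\phi_0'$ are all comparable.

*Relative entropies.* With $h=r/r'$ we have
$$r'\nabla h=\nabla(r-r')-(r-r')\frac{\nabla r'}{r'},\qquad\int n\log\frac n{n'}\le\int(r-r')^2(h+1)^2.$$
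So (6), and the same argument with the roles exchanged, give
$$S(M|M')+S(M'|M)\lesssim\vartheta^2. \tag{26}$$

*Comparison of forms.* Write $f=\phi_0'F$. Then $\nabla f=\phi_0'\nabla F+F\omega'\nabla r'+Fr'\nabla\omega'$. By (17), (19) and the lower bound on $\phi_0'$,
$$\|f\|_{H^1}^2\lesssim\big(1+\mathfrak m(|\nabla r'|^2)\big)\langle f,(1+K')f\rangle .$$
With $c_{ij}=\langle\phi_i,\phi_j'\rangle$, it therefore suffices to prove
$$\big\|(1+K')^{1/2}(\sqrt M-\sqrt{M'})\big\|_{\rm HS}^2=\sum_{i,j}(1+\mu_j')\big(e^{-\mu_i/2}-e^{-\mu_j'/2}\big)^2c_{ij}^2\lesssim\vartheta^2. \tag{27}$$

*Separated eigenvalues.* If $\mu_j'\ge2\mu_i+4$, the summand is at most $2J(p_i,p_j')c_{ij}^2$, by (3). If $\mu_i\ge2\mu_j'+4$, it is at most $J(p_j',p_i)c_{ij}^2$. These terms are controlled by (26).

*Comparable eigenvalues.* Each remaining summand is at most
$$C(1+\mu_j')\,e^{-(\mu_i+\mu_j')/3}\,|(\mu_i-\mu_j')c_{ij}|^2. \tag{28}$$
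Since $K-K'$ is a multiplication operator,
$$(\mu_i-\mu_j')c_{ij}=\int(A-A')\phi_i\phi_j'=\big\langle(\mu_0-K')\phi_0,\ F_iF_j'\phi_0'\big\rangle .$$
For the first factor, (3) and $\mu_0\le C$ give
$$\big\|(1+K')^{-1/2}(\mu_0-K')\phi_0\big\|_2^2=\sum_j\frac{(\mu_j'-\mu_0)^2}{1+\mu_j'}c_{0j}^2\lesssim\sum_jJ(p_0,p_j')c_{0j}^2\lesssim\vartheta^2 .$$
For the second factor, note that
$$\beta\int\phi_0'^2|\nabla F_j'|^2\le\mu_j',\qquad\beta\int\phi_0'^2|\nabla F_i|^2\lesssim\beta\int\phi_0^2|\nabla F_i|^2\le\mu_i.$$
So (17) and (20) give
$$\big\|(1+K')^{1/2}(F_iF_j'\phi_0')\big\|_2\lesssim(1+\mu_i+\mu_j')^C.$$
Hence $|(\mu_i-\mu_j')c_{ij}|\lesssim\vartheta(1+\mu_i+\mu_j')^C$. By (20), the terms (28) sum to $O(\vartheta^2)$. This proves (27). ∎

### Uniqueness when the density is bounded below

**Proposition 10.** Two solutions $\rho_1,\rho_2$ with the same datum coincide on any interval $[0,t_1]$ on which their densities are bounded below by a positive constant.

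*Proof.* By continuity and restarting, it suffices to prove agreement on a short interval $[0,t_0]$, with $t_0\le T$. The energies are bounded because $S$ is nonincreasing. Put
$$M_i(s)=M[n_{\rho_i(s)}],\qquad\varphi(s)=\sqrt{M_1(s)}-\sqrt{M_2(s)}.$$

By (1), $\rho_i(t)$ is purified by the following function, with values in $\ell^2\oplus L^2(0,t;\ell^2)$:
$$\Psi_i(t)=\Big(e^{-t/(2\tau)}e^{-itH}\sqrt{\rho_0},\ \ \big(\tau^{-1/2}e^{-(t-s)/(2\tau)}e^{-i(t-s)H}\sqrt{M_i(s)}\big)_{0<s<t}\Big).$$
Let $r_i=|\Psi_i|=\sqrt{n_{\rho_i}}$. By Lemma 5 and Fubini's theorem, $r_i(t)$ is bounded for almost every $t$. Pointwise,
$$|r_1-r_2|\le|\Psi_1-\Psi_2|,\qquad|\nabla(r_1-r_2)|\le|\nabla(\Psi_1-\Psi_2)|+\frac{2|\nabla\Psi_2|}{r_2}|\Psi_1-\Psi_2| .$$
Therefore $\|r_1-r_2\|_*\lesssim\|\Psi_1-\Psi_2\|_*$.

Set $w(t)=1+\mathfrak m(|\nabla\Psi_2(t)|^2)$. Proposition 9 gives, for almost every $t$,
$$\|\varphi(t)\|_{H^1}^2\lesssim w(t)\int_0^t\big\|e^{-i(t-s)H}\varphi(s)\big\|_*^2\,ds .$$
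Integrate in $t$ and exchange the integrals. Hölder's inequality in Lorentz spaces and the first bound of Lemma 5 give
$$\int_0^{t_0}\|\varphi\|_{H^1}^2\,dt\le C\,\|w\|_{L^{2,\infty}(0,t_0)}\int_0^{t_0}\|\varphi\|_{H^1}^2\,dt, \tag{29}$$
with $C$ independent of $t_0$.

It remains to show that $\|w\|_{L^{2,\infty}(0,t_0)}\to0$ as $t_0\to0$. By sublinearity of $\mathfrak m$,
$$w(t)\le1+\mathfrak m\big(|e^{-itH}\nabla\sqrt{\rho_0}|^2\big)+\frac1\tau\int_0^t\mathfrak m\big(|e^{-i(t-s)H}\nabla\sqrt{M_2(s)}|^2\big)\,ds .$$
The space $L^{2,\infty}$ is normable, so by Lemma 5 the last term has norm $O(t_0)$.

For the middle term, split $\nabla\sqrt{\rho_0}$ into a trigonometric polynomial in $x$ and a remainder that is small in $L^2$. The polynomial contributes $O(t_0^{1/2})$, as does the constant term. The remainder contributes an arbitrarily small amount, by Lemma 5.

For small $t_0$, (29) therefore forces $\varphi=0$ almost everywhere. Then (1) gives $\rho_1=\rho_2$ on $[0,t_0]$. ∎

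**Proof of Theorem B(a).** By (1), every solution satisfies
$$n_{\rho(t)}\ge e^{-t/\tau}n_{U_t\rho_0}. \tag{30}$$
So Proposition 10 applies on every bounded interval. ∎

### Collisions create a lasting lower bound

Put $m=1$ if $d=1$, and $m=2$ if $d=2,3$. Then $H^m$ is an algebra that embeds in $C^0$, and $\|n_\sigma\|_{H^m}\lesssim\operatorname{Tr}(1+H)^m\sigma$.

**Lemma 11.** Let $n$ be a probability density with $n\ge1/B$ and $\|n\|_{H^m}\le B$. Then
$$\operatorname{Tr}(1+H)^mM[n]\le C_B,\qquad n_{U_tM[n]}\ge c_B>0\quad\text{for all }t .$$

*Proof.* By mollification and Lemma 3, we may assume $n$ is smooth. Then $M[n]=e^{-K}$ by Theorem C, and Proposition 8 applies. We claim that, with constants depending only on $B$,
$$\|(1+K)^{m/2}f\|_2\asymp\|f\|_{H^m}. \tag{31}$$

If $d=1$, then $\phi_0$ is bounded below and bounded in the algebra $H^1$, by (19). So (31) follows from (17).

If $d=2,3$, then $\log n$ is bounded in $H^2\subset W^{1,6}\subset C^{1/2}$. The function $v=\log\phi_0$ is bounded, and it equals $\frac12\log n-\frac12\log\zeta_v$ up to a constant. By (i) and (ii) of Section 6, $v$ is bounded in $C^{\alpha'}$, and then $\log\zeta_v$ is bounded in $C^1$. Hence $v$ is bounded in $W^{1,6}$.

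The same argument bounds $\|F_i\|_{C^1}$ polynomially in $\mu_i$, so (25) bounds $\|F_i\|_{H^2}$ polynomially in $\mu_i$. Thus $\zeta_v$, $v$ and $\phi_0$ are bounded in $H^2$, and $A=\mu_0+\beta\Delta\phi_0/\phi_0$ is bounded in $L^2$. Since $d\le3$, the Kato–Rellich inequality gives (31).

The trace bound follows from (31) and (20).

For the lower bound, let $f=1_{\{K\le N\}}e_0$. By (31),
$$\|e_0-f\|_{H^m}\le C,\qquad\|e_0-f\|_2\le CN^{-m/2}.$$
Since $m>d/2$, interpolation gives $\|e^{-itH}(e_0-f)\|_\infty\le\frac12$ for all $t$, once $N=N(B)$ is large. Then $|e^{-itH}f|\ge\frac12$ everywhere. As $M[n]\ge e^{-N}|f\rangle\langle f|$, we obtain $n_{U_tM[n]}\ge e^{-N}/4$. ∎

**Proof of Theorem B(b).** Here $\operatorname{Tr}(1+H)^m\rho_0<\infty$, so $n_{U_t\rho_0}(x)$ is continuous in $(t,x)$. It is therefore bounded below by a positive constant on some time interval $[0,t_1]$. By (30) and Proposition 10, all solutions agree on $[0,t_1]$.

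The approximations (8) also satisfy (30). By Lemma 11 and induction over the steps of length $\varepsilon$, there is $t_0\in(0,t_1]$, independent of $\varepsilon$, such that
$$\operatorname{Tr}(1+H)^m\rho^\varepsilon(t)\le\operatorname{Tr}(1+H)^m\rho_0+1\qquad(0\le t\le t_0).$$
The solution inherits this bound by lower semicontinuity.

Lemma 11 thus applies uniformly to $n_{\rho(s)}$ for $0\le s\le t_0$. By (1), the state $\rho(t_0)$ satisfies condition (a). Part (a) then gives uniqueness for $t\ge t_0$. ∎

## References

* [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
* [BD] J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, *Ann. of Math.* 182 (2015).
* [D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
* [DR] P. Degond, C. Ringhofer, Quantum moment hydrodynamics and the entropy principle, *J. Stat. Phys.* 112 (2003).
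* [DP] R. Duboscq, O. Pinaud, A constrained optimization problem in quantum statistical physics, arXiv:1904.00600.
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
* [GD] A. Granas, J. Dugundji, *Fixed Point Theory*, Springer, 2003.
* [HL] D. Han-Kwan, M. Léautaud, Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium, arXiv:1401.8227.
* [KV] R. Killip, M. Vişan, Scale invariant Strichartz estimates on tori and applications, *Math. Res. Lett.* 23 (2016); arXiv:1409.3603.
* [MR] D. Matthes, E.-M. Rott, The spatially discrete to continuous limit in the nonlocal quantum diffusion equation, arXiv:2502.21062.
* [MP10] F. Méhats, O. Pinaud, An inverse problem in quantum statistical physics, *J. Stat. Phys.* 140 (2010).
* [MP11] F. Méhats, O. Pinaud, A problem of moment realizability in quantum statistical physics, *Kinet. Relat. Models* 4 (2011).
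* [MP17] F. Méhats, O. Pinaud, The quantum Liouville–BGK equation and the moment problem, *J. Differential Equations* 263 (2017); arXiv:1512.01504.
* [OP] M. Ohya, D. Petz, *Quantum Entropy and Its Use*, Springer, 1993.
* [P] O. Pinaud, The quantum drift-diffusion model: existence and exponential convergence to the equilibrium, arXiv:1611.04962.
* [SPRLG] S. M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen, K. J. H. Giesbertz, v-Representability on a one-dimensional torus at elevated temperatures, arXiv:2508.07784.
* [W] A. Wehrl, General properties of entropy, *Rev. Mod. Phys.* 50 (1978).
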